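\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{Stability in Gel'fand's inverse interior spectral problem\\ via the heat flow on a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two closed Riemannian manifolds with given bounds on the sectional curvature, the diameter and the injectivity radius. Suppose that their low Laplace eigenvalues, and the corresponding eigenfunctions on a small ball, agree up to an error $\delta$. We give a short proof that the Gromov--Hausdorff distance of the manifolds is at most $C(\ln\ln\frac1\delta)^{-1/14}$. This contains the stability theorem of Bosi, Kurylev and Lassas. Matching the eigenfunctions produces a solution of the heat equation on the product of the two manifolds, and the set where this solution is not small is an almost isometric correspondence. The unique continuation estimate behind this is proved here by integration by parts. Neither Tataru's theorem nor the Boundary Control method is used.
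\end{abstract}

\section{Introduction}

\subsection{Spectral data on a ball and the class of manifolds}

Let $(M,g,p)$ be a closed connected Riemannian manifold of dimension $n\ge2$ with a marked point $p$. We list the eigenvalues of $-\Delta_g$ with multiplicity, $0=\lambda_0<\lambda_1\le\dots$, and fix a corresponding orthonormal basis $(\varphi_l)$ of eigenfunctions. The \emph{interior spectral data} are the Riemannian ball $B(p,r_0)$, the numbers $\lambda_l$ and the restrictions $\varphi_l|_{B(p,r_0)}$. We ask how far apart two manifolds can be when their data almost agree.

\begin{definition}[Bounded geometry]
For $K,D,i_0>0$, the class $\mathcal M=\mathcal M(n,K,D,i_0)$ consists of the triples $(M,g,p)$ as above with $g$ of class $C^4$ and
\[
|\mathrm{Sec}(M)|\le K,\qquad \mathrm{diam}(M)\le D,\qquad \mathrm{inj}(M)\ge i_0 .
\]
\end{definition}

Bosi, Kurylev and Lassas \cite{BKL} work in the Gromov--Hausdorff closure $\overline{\mathbf M_n}$ of the smooth manifolds with $\sum_{j\le3}\|\nabla^j\mathrm{Ric}\|_\infty\le R$, $\mathrm{diam}\le D$ and $\mathrm{inj}\ge i_0$. By Anderson's compactness theorem \cite{An,HH}, the elements of $\overline{\mathbf M_n}$ are manifolds with $C^{4,\alpha}$ metrics which satisfy the last two bounds and $|\mathrm{Sec}|\le K=K(n,R,D,i_0)$. Thus $\overline{\mathbf M_n}\subset\mathcal M$. As in \cite{BKL}, the radius is subject to
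\begin{equation}\label{eq:r0}
0<r_0<\min\Big(\frac{i_0}2,\ \frac{\pi}{2\sqrt K},\ 1\Big).
\end{equation}

Let $(M_i,g_i,p_i)\in\mathcal M$, $i=1,2$. We write $d_i$ for the distance on $M_i$ and $B_i=B(p_i,r_0)$. A linear isometry $O:T_{p_1}M_1\to T_{p_2}M_2$ identifies the balls through
\[
\Theta=\exp_{p_2}\circ\, O\circ\exp_{p_1}^{-1}:B_1\to B_2 .
\]
This map preserves the distance to the centre. The following is the notion of closeness of \cite[Definition 3]{BKL}, written in terms of $\Theta$.

\begin{definition}[Closeness of data]\label{def:close}
The interior spectral data of $M_1$ and $M_2$ are \emph{$\delta$-close} if there are an isometry $O$ and finitely many disjoint open intervals $I_0,I_1,\ldots\subset(-\delta,\delta^{-1}+\delta)$ with these properties.
\begin{itemize}
\item[i)] Each interval is shorter than $\delta$.
\item[ii)] The intervals cover all eigenvalues of $M_1$ and $M_2$ that are less than $\delta^{-1}$.
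\item[iii)] Both manifolds have the same number $n_\nu\ge1$ of eigenvalues in $I_\nu$, and $0$ is the only eigenvalue in $I_0$.
\item[iv)] $(1+\delta)^{-1}g_1\le\Theta^*g_2\le(1+\delta)g_1$ on $B_1$.
\item[v)] Let $\Psi^{(i)}_\nu$ be the column of the basis eigenfunctions of $M_i$ with eigenvalues in $I_\nu$. There are unitary matrices $A_\nu\in U(n_\nu)$ such that
\[
\|A_\nu\Psi^{(1)}_\nu\circ\Theta^{-1}-\Psi^{(2)}_\nu\|_{L^2(B_2)}\le\delta,\qquad
\|A_\nu^{-1}\Psi^{(2)}_\nu\circ\Theta-\Psi^{(1)}_\nu\|_{L^2(B_1)}\le\delta .
\]
\end{itemize}
\end{definition}

\subsection{The main result}

\begin{definition}[Pointed Gromov--Hausdorff distance]
The distance $d_{GH}((M_1,p_1),(M_2,p_2))$ is the infimum of those $\omega>0$ for which $M_1$ and $M_2$ embed isometrically in one metric space so that their Hausdorff distance, and the distance from $p_1$ to $p_2$, are less than $\omega$.
\end{definition}

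\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $K,D,i_0,r_0$ satisfy \eqref{eq:r0}. There is $C_1=C_1(n,K,D,i_0,r_0)>1$ with the following property. If $(M_1,g_1,p_1)$ and $(M_2,g_2,p_2)$ belong to $\mathcal M$ and their interior spectral data are $\delta$-close, where $0<\delta\le\exp(-e)$, then
\begin{equation}\label{eq:main}
d_{GH}\big((M_1,p_1),(M_2,p_2)\big)\le C_1\Big(\ln\ln\frac1\delta\Big)^{-1/14}.
\end{equation}
\end{theorem}

Since $\overline{\mathbf M_n}\subset\mathcal M$, this contains Theorem 1 of \cite{BKL}. The exponent, which there depends on the a priori parameters, is here an absolute constant, and no bounds on derivatives of the curvature are needed. We have not tried to optimize the exponent. The paper \cite{BKL} also gives, as a separate proposition, an algorithm that builds an approximation of the manifold from the data. Our proof compares the two manifolds directly and does not provide such an algorithm.

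\medskip
\noindent\textbf{Constants.} A constant is called \emph{uniform} if it is determined by $n,K,D,i_0,r_0$. The letter $C$ stands for positive uniform constants, not always the same. In Section \ref{sec:uc} they depend on $n$ only.

\subsection{Earlier work and plan of the paper}

Uniqueness in Gel'fand's problem on manifolds was obtained by Belishev and Kurylev \cite{BK} with the Boundary Control method, which relies on Tataru's unique continuation theorem \cite{Ta}. For closed manifolds see \cite{KrKL,HLOS}. Stability without a rate was proved by compactness in \cite{AKKLT}, and recently under weaker assumptions in \cite{HL}.

The closest work is \cite{BKL}, whose proof has four stages. The first is a quantitative form of Tataru's theorem with control of the constants near the light cone, which takes the papers \cite{BKL1,BKL2} and an appendix. Constrained minimization then approximates the projections onto domains of influence. Volumes of intersections of thin shells give approximate distance functions. Finally, the metric is recovered from these by the theorem of \cite{KKL}. The later estimates known to us follow the same scheme. They treat manifolds with boundary \cite{BILL}, orbifolds \cite{LLY} and Schr\"odinger operators \cite{Lu}. Derivatives of the curvature were removed from the first stage in \cite{LLY} and from the last in \cite{FILLN}. Other versions of the first stage are in \cite{LL,FO}; they too iterate a Carleman estimate with a non-local weight.

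We replace the four stages by the study of one function $u(t,x,y)$ on $M_1\times M_2$. It is defined like a heat kernel, but with one eigenfunction from each manifold. It solves the heat equation of the product, and it almost solves $(\Delta_x-\Delta_y)u=0$. We show that the set where $u$ is not small can be followed along any geodesic of one factor while moving no faster in the other. Over $B_1$ this set is close to the graph of $\Theta$. These two facts force it to be an almost isometric correspondence.

Several ingredients are borrowed. That the kernel of an intertwining operator solves an equation like $(\Delta_x-\Delta_y)u=0$ is the basis of the one-dimensional theory of Gel'fand and Levitan \cite{GL}; a multi-dimensional version was considered by Suzuki \cite{Su}. Heat kernels are used to compare manifolds in \cite{BBG}. Gaussian smoothing as a tool for unique continuation comes from Robbiano \cite{Ro} and Tataru \cite{Ta}. Lemma \ref{lem:weight} is a Rellich multiplier computation of the kind usual in Carleman estimates, and \eqref{eq:energy} is Gaffney's energy identity \cite{Ga,Gr}. Lemma \ref{lem:locate} quantifies the familiar shortcut argument, cf.\ \cite{HLOS,KKL,FILLN}. What we have not seen elsewhere is the way the two integral identities are combined in Theorem \ref{thm:uc}, and the use of an approximate support of $u$ as a correspondence.

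Section \ref{sec:geo} lists the standard facts that we use and proves one geometric lemma. Section \ref{sec:uc} proves the unique continuation estimate. Section \ref{sec:kernel} introduces $u$ and its approximate supports, and Section \ref{sec:prop} follows these along geodesics. Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Geometric preliminaries}\label{sec:geo}

\subsection{Standard estimates under bounded geometry}

Let $(M,g,p)\in\mathcal M$. We use the following facts of comparison geometry, see \cite{Pe}.
\begin{itemize}
\item[(a)] $\vol(M)\le C$, and $\vol B(x,r)\ge r^n/C$ for $0<r\le2$.
\item[(b)] The function $d=d(\cdot,x)$ is $C^2$ where $0<d\le 3r_0/2$, and there $|\nabla^2d|\le C/d$.
\item[(c)] The map $\exp_x$ is $C$-Lipschitz on $\{\xi\in T_xM:|\xi|\le D\}$, by the Jacobi equation.
\item[(d)] (Toponogov) The endpoints of two minimizing geodesics from one point are no farther apart than those of two geodesics with the same lengths and angle in the plane of curvature $-K$.
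\end{itemize}
By (a) and the estimate of Li and Yau \cite[Corollary 3.1]{LY}, which passes to $C^4$ metrics by smooth approximation, the heat kernel of $M$ satisfies
\begin{equation}\label{eq:gauss}
0\le H_t(x,y)\le Ct^{-n/2}e^{-d(x,y)^2/(5t)},\qquad 0<t\le2 .
\end{equation}
Integration over the diagonal gives
\begin{equation}\label{eq:trace}
\sum_l e^{-t\lambda_l}\le Ct^{-n/2},\qquad 0<t\le2 .
\end{equation}

\subsection{Distances to a ball locate a point}

\begin{lemma}\label{lem:locate}
Let $\eta>0$ and $y,y'\in M$. If $|d(y,z)-d(y',z)|\le\eta$ for all $z\in B(p,r_0/2)$, then $d(y,y')\le C\sqrt\eta$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. If $y$ or $y'$ lies in $B(p,r_0/2)$, take that point as $z$. Otherwise put $\rho=r_0/4$, and let $z$ be the point at distance $\rho$ from $p$ on a minimizing geodesic from $p$ to $y$. Let $\xi$ be the unit tangent of this geodesic at $z$. With $b=d(z,y)$ and $b'=d(z,y')\ge\rho$ we have $|b-b'|\le\eta$ and
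\[
p=\exp_z(-\rho\xi),\qquad y=\exp_z(b\xi),\qquad y'=\exp_z(b'\xi')
\]
for some unit vector $\xi'$. The point $z'=\exp_z(\rho\xi')$ satisfies
\[
d(p,z')\ge d(p,y')-(b'-\rho)\ge(\rho+b-\eta)-(b'-\rho)\ge2\rho-2\eta .
\]
With $\kappa=\sqrt K$, fact (d) and the hyperbolic law of cosines give
\[
\cosh\big(\kappa\, d(p,z')\big)\le\cosh(2\kappa\rho)-\tfrac12\sinh^2(\kappa\rho)\,|\xi-\xi'|^2 .
\]
Hence $|\xi-\xi'|^2\le C\eta$. So $|b\xi-b'\xi'|\le C\sqrt\eta$, and (c) finishes the proof.
\end{proof}

\section{Heat equation on a product: stable unique continuation}\label{sec:uc}

Let $W=M_1\times M_2$ with the product metric, and denote its points by $w=(x,y)$. Unless a set is indicated, integrals are over $W$ and $\|\cdot\|$ is the norm of $L^2(W)$. Put
\[
\Delta=\Delta_x+\Delta_y,\qquad P=\Delta_x-\Delta_y .
\]
For a real function $\psi\in C^2(W)$ we write $\psi_+=\max(\psi,0)$ and
\[
q=|\nabla_x\psi|^2-|\nabla_y\psi|^2 .
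\]
The level sets of $\psi$ are characteristic for $P$ where $q=0$. The next theorem says that a heat solution with small $Pu$ is exponentially small in $\{\psi>0\}$ once it is small on the nearly characteristic part of that set.

\begin{theorem}\label{thm:uc}
For every $L\ge1$ there is $\e_0=\e_0(n,L)>0$ such that the following holds for $0<\e\le\e_0$ and $T=\exp(-\e^{-7})$. Suppose that
\[
\psi\le1,\qquad|\nabla\psi|\le2,\qquad|\nabla^2\psi|\le L/\e,
\]
and let $\Omega=\{\psi>0,\ |q|<\e\}$. Let $u$ be a classical solution of $\partial_tu=\Delta u$ on $(0,1]\times W$, and put
\[
F(t)=\|u(t)\|^2+e^{\e^3/t}\Big(\|u(t)\|_{L^2(\Omega)}^2+\|Pu(t)\|^2\Big).
\]
Then, for $0<s\le1$,
\begin{equation}\label{eq:uc}
\int e^{\e^3\psi_+^2/s}\,|u(s)|^2\le\frac1{Ts}\,\max_{Ts\le t\le s}F(t).
\end{equation}
\end{theorem}

\subsection{A weighted inequality at a fixed time}

\begin{lemma}\label{lem:weight}
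Suppose that $|\nabla\psi|\le2$ and $|\nabla^2\psi|\le\Lambda$, where $\Lambda\ge1$. For $\tau>0$ and $u\in C^2(W)$ put
\[
\sigma=\psi_+,\qquad\Phi=\tfrac12\tau\sigma^2,\qquad v=e^\Phi u,\qquad
\D=\int\big(|\nabla v|^2+\tau^2\sigma^2|v|^2\big).
\]
Then
\begin{equation}\label{eq:weight}
\tau^2\int\sigma q^2|v|^2\le C\Lambda\,\D+C\tau^2\|u\|^2+\|e^\Phi Pu\|^2 .
\end{equation}
\end{lemma}

The gain is that $\sigma$ appears to the first power on the left, but squared in $\D$.

\begin{proof}
Both sides are sums of the contributions of the real and imaginary parts, so we take $u$ real. Let $J$ be the parallel tensor equal to the identity on $TM_1$ and to minus the identity on $TM_2$, so that $P=\dv J\nabla$. The vector field $X=J\nabla\psi$ satisfies
\[
X\psi=q,\qquad|X|\le2,\qquad|q|\le4,\qquad|\dv X|+|\dv(qX)|\le C\Lambda .
\]
The functions $\Phi$ and $v$ are $C^{1,1}$, and $J\nabla\Phi=\tau\sigma X$. Expanding $e^\Phi Pu=e^\Phi P(e^{-\Phi}v)$ we get, almost everywhere,
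\begin{equation}\label{eq:conj}
2\tau\sigma\,Xv+\tau\mathbf 1_{\{\psi>0\}}\,qv-\tau^2\sigma^2qv
=Pv-\tau\sigma(\dv X)v-e^\Phi Pu .
\end{equation}
Multiply by $Xv$ and integrate. In two of the terms we integrate by parts:
\begin{align*}
-\int\tau^2\sigma^2q\,v\,Xv&=\tau^2\int\sigma q^2v^2+\frac{\tau^2}2\int\sigma^2\dv(qX)\,v^2,\\
\int Pv\,Xv&=\int\Big(\tfrac12(\dv X)\langle J\nabla v,\nabla v\rangle-\nabla^2\psi(J\nabla v,J\nabla v)\Big).
\end{align*}
The last term of each line is at most $C\Lambda\D$ in absolute value. Applying the Cauchy--Schwarz inequality to the last two terms of \eqref{eq:conj}, we arrive at
\begin{equation}\label{eq:three}
\int_{\{\psi>0\}}\Big(2\tau\sigma(Xv)^2+\tau q\,v\,Xv+\tau^2\sigma q^2v^2\Big)
\le C\Lambda\,\D+\tfrac12\|e^\Phi Pu\|^2 .
\end{equation}
It remains to bound the middle term. Where $\tau\sigma^2\ge1$,
\[
|\tau q\,v\,Xv|\le\tfrac12\tau^2\sigma q^2v^2+\frac{(Xv)^2}{2\sigma}
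\le\tfrac12\tau^2\sigma q^2v^2+\tfrac12\tau\sigma(Xv)^2 .
\]
Where $\tau\sigma^2<1$ we have $|v|\le2|u|$, and so
\[
|\tau q\,v\,Xv|\le16\tau|u|\,|\nabla v|\le|\nabla v|^2+64\tau^2u^2 .
\]
Inserting these bounds in \eqref{eq:three} gives \eqref{eq:weight}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uc}}

We use a weight whose support grows slowly with $\ln t$. For $Ts\le t\le s$ put
\[
\tau=\frac{\e^3}t,\qquad\sigma=\Big(\psi-\e^7\ln\frac st\Big)_+ .
\]
Define $\Phi$, $v$ and $\D$ from these as in Lemma \ref{lem:weight}, and let $E(t)=\|v(t)\|^2$. At $t=Ts$ we have $\sigma=(\psi-1)_+=0$, so $E(Ts)=\|u(Ts)\|^2\le F(Ts)$. At $t=s$, the energy $E(s)$ is the left side of \eqref{eq:uc}.

The heat equation and an integration by parts give
\begin{equation}\label{eq:energy}
\tfrac12E'=\int\big(\partial_t\Phi+|\nabla\Phi|^2\big)|v|^2-\int|\nabla v|^2 .
\end{equation}
Here $|\nabla\Phi|^2\le4\tau^2\sigma^2$ and, as $1/t=\tau/\e^3$,
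\[
\partial_t\Phi=-\frac{\tau^2\sigma^2}{2\e^3}+\e^4\tau^2\sigma .
\]
Hence, if $\e^3\le1/10$,
\begin{equation}\label{eq:balance}
\tfrac12E'\le-\D+\e^4\tau^2\int\sigma|v|^2 .
\end{equation}

The last term comes from the motion of the weight, and Lemma \ref{lem:weight} lets $\D$ absorb it. Indeed, a point with $\sigma>0$ either lies in $\Omega$ or has $q^2\ge\e^2$. Also $\sigma\le1$, so $e^{2\Phi}\le e^\tau$. We apply the lemma to $\psi-\e^7\ln(s/t)$, which has the same $q$ as $\psi$, with $\Lambda=L/\e$:
\begin{align*}
\e^4\tau^2\int\sigma|v|^2
&\le\e^2\tau^2\int\sigma q^2|v|^2+\e^4\tau^2e^\tau\|u\|^2_{L^2(\Omega)}\\
&\le CL\e\,\D+C\e^2\tau^2\|u\|^2+\e^2e^\tau\|Pu\|^2+\e^4\tau^2e^\tau\|u\|^2_{L^2(\Omega)} .
\end{align*}
Both $\tau$ and $1$ are at most $1/t$. So for $\e\le\e_0(n,L)$ the last line is at most $\D+F(t)/(2t^2)$, and \eqref{eq:balance} becomes $E'(t)\le F(t)/t^2$. Integration over $[Ts,s]$ yields
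\[
E(s)\le\Big(1+\frac1{Ts}-\frac1s\Big)\max_{Ts\le t\le s}F(t),
\]
which implies \eqref{eq:uc} because $s\le1$. \qed

\section{The mixed heat kernel}\label{sec:kernel}

From now on $M_1$ and $M_2$ are as in Theorem \ref{thm:main}.

\subsection{Definition and first properties}

We denote the eigenpairs of $M_1$ by $(\lambda_l,\varphi_l)$ and those of $M_2$ by $(\mu_j,\chi_j)$. The blocks $A_\nu$ form a finite unitary matrix $(a_{jl})$, indexed by the eigenvalues $\mu_j$ and $\lambda_l$ that lie in $\bigcup I_\nu$. Note that $a_{jl}=0$ unless $|\lambda_l-\mu_j|<\delta$. The \emph{mixed heat kernel} is the finite sum
\[
u(t,x,y)=\sum_{j,l}a_{jl}\,e^{-t(\lambda_l+\mu_j)}\,\varphi_l(x)\,\overline{\chi_j(y)} .
\]
It solves $\partial_tu=\Delta u$ on $W$. Exchanging the manifolds replaces $\Theta$ by $\Theta^{-1}$, $A_\nu$ by $A_\nu^{-1}=A_\nu^*$, and $u$ by $\bar u$. Therefore \emph{every statement below also holds with the roles of $M_1$ and $M_2$ exchanged}.

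\begin{lemma}\label{lem:kernel}
Let $0<t\le1$, and let $H_t$ be the heat kernel of $M_2$. Then
\begin{itemize}
\item[(i)] $\|u(t)\|\le Ct^{-n}$ and $\|Pu(t)\|\le C\delta t^{-n}$;
\item[(ii)] $\|u(t,x,y)-H_{2t}(\Theta x,y)\|_{L^2(B_1\times M_2)}\le C\delta t^{-n}$;
\item[(iii)] $\max_{y\in M_2}|u(t,x,y)|\ge1/C$ for every $x\in M_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The products $\varphi_l\overline{\chi_j}$ are orthonormal and $\sum_l|a_{jl}|^2=1$. By \eqref{eq:trace},
\[
\|u(t)\|^2\le\sum_je^{-2t\mu_j}\le Ct^{-n/2}.
\]
The operator $P$ multiplies $\varphi_l\overline{\chi_j}$ by $\mu_j-\lambda_l$, so $\|Pu(t)\|\le\delta\|u(t)\|$.

(ii) Expand the difference in the basis $\overline{\chi_j(y)}$. If $\mu_j\in\bigcup I_\nu$, the $j$-th coefficient is
\[
e^{-t\mu_j}\sum_la_{jl}\big(e^{-t\lambda_l}-e^{-t\mu_j}\big)\varphi_l
+e^{-2t\mu_j}\Big(\sum_la_{jl}\varphi_l-\chi_j\circ\Theta\Big).
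\]
By conditions i), iv) and v) of Definition \ref{def:close}, its norm in $L^2(B_1)$ is at most $C\delta e^{-t\mu_j}$. For the other $j$ we have $\mu_j\ge1/\delta$. The coefficient is then $-e^{-2t\mu_j}\chi_j\circ\Theta$, of norm at most $Ce^{-t/\delta}e^{-t\mu_j}\le C(\delta/t)e^{-t\mu_j}$. Summing the squares by \eqref{eq:trace}, we bound the norm in (ii) by $C\delta t^{-1-n/4}\le C\delta t^{-n}$.

(iii) The block $A_0$ is the single number $a_{00}$, of modulus one, and $\varphi_0,\chi_0$ are constant. Thus $\big|\int_{M_2}u(t,x,y)\,dy\big|=(\vol M_2/\vol M_1)^{1/2}$. So the maximum is at least $(\vol M_1\vol M_2)^{-1/2}$, and we use (a).
\end{proof}

\subsection{Choice of the parameters}

Define the uniform integers $m,N$ and the numbers $\e,T$ by
\begin{equation}\label{eq:param}
m=2\Big\lceil\frac{4D}{r_0}\Big\rceil,\qquad N=2m+2,\qquad
\e=\Big(\frac N{\ln\ln(1/\delta)}\Big)^{1/7},\qquad T=\exp(-\e^{-7}).
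\end{equation}
Then $\delta=\exp(-T^{-N})$. Until the last paragraph of Section \ref{sec:proof} we assume that $\e\le\e_*$. Here $\e_*>0$ is a uniform constant, small enough for the finitely many requirements that appear below. In particular $\e<r_0/10$ and $T\le\e^6$. Moreover,
\begin{equation}\label{eq:absorb}
\delta\le e^{-1/t}\quad\text{and}\quad Cs^{-3n}\le e^{\e^6/t}\qquad\text{for all }s,t\in[T^N,T].
\end{equation}
The second inequality holds for any given uniform $C$ once $\e_*$ is small. Indeed, the logarithm of its left side is at most $\ln C+3nN\e^{-7}$, and that of its right side is at least $\e^6\exp(\e^{-7})$.

\subsection{Approximate supports}

\begin{definition}
For $1\le k\le N-1$, the $k$-th \emph{approximate support} of $u$ is
\[
S_k=\big\{w\in W:\ |u(t,w)|>e^{-\e^3/t}\ \text{ for some }t\in[T^k,T]\big\}.
\]
\end{definition}

Clearly $S_1\subset S_2\subset\dots\subset S_{N-1}$. By Lemma \ref{lem:kernel}(iii) and symmetry, \emph{$S_1$ projects onto both $M_1$ and $M_2$}, since $e^{-\e^3/T}\to0$ as $\e\to0$.

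\begin{lemma}\label{lem:mass}
If $w\in S_k$ and $s=T^{k+1}$, then $\|u(s)\|_{L^2(B_W(w,\e))}>e^{-\e^6/s}$.
\end{lemma}

\begin{proof}
Suppose not, and let $t\in[T^k,T]$. Then $s\le Tt\le\e^6t$, so $e^{-\e^6/s}\le e^{-1/t}$ and $s\le t-s\le t$. The heat kernel of $W$ is the product of those of the factors, so it satisfies \eqref{eq:gauss} with $2n$ in place of $n$. We write $u(t)=e^{(t-s)\Delta}u(s)$ and split the integral into $B_W(w,\e)$ and its complement. By Lemma \ref{lem:kernel}(i) and \eqref{eq:absorb},
\[
|u(t,w)|\le Cs^{-n}\Big(e^{-1/t}+e^{-\e^2/(5t)}\|u(s)\|\Big)
\le e^{(\e^6-\e^2/5)/t}\le e^{-\e^3/t}.
\]
This holds for all $t\in[T^k,T]$, which contradicts $w\in S_k$.
\end{proof}

Condition iv) of Definition \ref{def:close} gives
\begin{equation}\label{eq:lip}
d_2(\Theta x,\Theta x')\le2\e\qquad\text{if }d_1(x,p_1)\le3r_0/4\text{ and }d_1(x,x')\le\e,
\end{equation}
because the minimizing geodesic from $x$ to $x'$ then stays in $B_1$.

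\begin{lemma}\label{lem:graph}
If $(x,y)\in S_k$ and $d_1(x,p_1)\le3r_0/4$, then $d_2(\Theta x,y)\le4\e$.
\end{lemma}

\begin{proof}
Suppose not, and let $U=B_W((x,y),\e)\subset B_1\times M_2$. By \eqref{eq:lip}, every $(x',y')\in U$ has $d_2(\Theta x',y')\ge\e$. For $s=T^{k+1}$, Lemma \ref{lem:kernel}(ii), \eqref{eq:gauss} and \eqref{eq:absorb} give
\[
\|u(s)\|_{L^2(U)}\le Cs^{-n}\big(\delta+e^{-\e^2/(10s)}\big)
\le e^{(\e^6-\e^2/10)/s}\le e^{-\e^6/s}.
\]
This contradicts Lemma \ref{lem:mass}.
\end{proof}

\section{Propagation of the approximate supports}\label{sec:prop}

\subsection{Following a geodesic}

The next lemma is our only use of Theorem \ref{thm:uc}.

\begin{lemma}\label{lem:step}
Let $(x_0,y_0)\in S_k$ with $k\le N-3$, and let $z\in M_1$ satisfy $r:=d_1(x_0,z)\le r_0/2$. Then $S_{k+2}$ meets $B(z,\e)\times B(y_0,r+5\e)$.
\end{lemma}

\begin{proof}
Take a smooth function $\beta:\mathbb R\to[0,1]$ which is supported in $[\e/2,r_0+\e]$, equals $1$ on $[\e,r_0]$, and has $|\beta'|\le C/\e$. Its primitive $\theta(\rho)=\int_0^\rho\beta$ satisfies
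\[
\min(\rho,r_0)-\e\le\theta(\rho)\le\rho,\qquad\rho\ge0 .
\]
Define
\[
\psi(x,y)=r+4\e-(1+\e)\,\theta\big(d_1(x,z)\big)-\theta\big(d_2(y,y_0)\big).
\]
By (b), $\psi$ is $C^2$ and satisfies the hypotheses of Theorem \ref{thm:uc} with a uniform $L$. On the ball $U=B_W((x_0,y_0),\e)$ we have
\begin{equation}\label{eq:positive}
\psi\ge r+4\e-(1+\e)(r+\e)-\e\ge\e .
\end{equation}
Where $\psi>0$, both $d_1(x,z)$ and $d_2(y,y_0)$ are less than $r+5\e<r_0$. If in addition $d_1(x,z)\ge\e$, then $|\nabla_x\psi|=1+\e$ and $|\nabla_y\psi|\le1$, so $q\ge2\e$. Therefore
\[
\Omega\subset B(z,\e)\times B(y_0,r+5\e),
\]
and it suffices to show that $\Omega$ meets $S_{k+2}$.

Suppose that it does not, and put $s=T^{k+1}$. For $Ts\le t\le s$ we then have $|u(t)|\le e^{-\e^3/t}$ on $\Omega$. With Lemma \ref{lem:kernel}(i) and $\delta\le e^{-1/t}$, this gives $F(t)\le Ct^{-2n}$. By \eqref{eq:positive}, \eqref{eq:uc} and \eqref{eq:absorb},
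\[
\|u(s)\|_{L^2(U)}^2\le C(Ts)^{-2n-1}e^{-\e^5/s}\le e^{(\e^6-\e^5)/s}\le e^{-2\e^6/s}.
\]
This contradicts Lemma \ref{lem:mass}.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $(x,y)\in S_k$ with $k\le m+1$, and let $z\in M_1$ be arbitrary. Then there is $(\hat x,\hat y)\in S_{k+m}$ such that
\[
d_1(\hat x,z)\le\e,\qquad d_2(y,\hat y)\le d_1(x,z)+3m\e .
\]
\end{corollary}

\begin{proof}
Divide a minimizing geodesic from $x$ to $z$ by points $x=z_0,z_1,\dots,z_{m/2}=z$ into pieces of equal length $h\le r_0/4$. Start from $(x_0,y_0)=(x,y)$. Given $(x_i,y_i)\in S_{k+2i}$ with $i<m/2$ and $d_1(x_i,z_i)\le\e$, we have $k+2i\le N-3$ and $d_1(x_i,z_{i+1})\le h+\e\le r_0/2$. Lemma \ref{lem:step} provides $(x_{i+1},y_{i+1})\in S_{k+2i+2}$ with $d_1(x_{i+1},z_{i+1})\le\e$ and $d_2(y_i,y_{i+1})\le h+6\e$. Take $(\hat x,\hat y)=(x_{m/2},y_{m/2})$.
\end{proof}

\subsection{Comparison of the distance functions}

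\begin{lemma}\label{lem:dist}
If $(x,y)\in S_{m+1}$, then $|d_1(x,z)-d_2(y,\Theta z)|\le C\e$ for all $z\in B(p_1,r_0/2)$.
\end{lemma}

\begin{proof}
Let $(\hat x,\hat y)\in S_{2m+1}$ be given by Corollary \ref{cor:lift}. By Lemma \ref{lem:graph} and \eqref{eq:lip},
\[
d_2(y,\Theta z)\le d_2(y,\hat y)+d_2(\hat y,\Theta\hat x)+d_2(\Theta\hat x,\Theta z)
\le d_1(x,z)+(3m+6)\e .
\]
The opposite inequality follows by exchanging the manifolds, since $\Theta$ maps $B(p_1,r_0/2)$ onto $B(p_2,r_0/2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $(x,y)$ and $(x',y')$ belong to $S_1$. Corollary \ref{cor:lift}, with $z=x'$, gives $(\hat x,\hat y)\in S_{m+1}$ such that
\[
d_1(\hat x,x')\le\e,\qquad d_2(y,\hat y)\le d_1(x,x')+C\e .
\]
We apply Lemma \ref{lem:dist} to $(\hat x,\hat y)$ and to $(x',y')$. For every $z\in B(p_1,r_0/2)$ it gives
\[
|d_2(\hat y,\Theta z)-d_2(y',\Theta z)|\le|d_1(\hat x,z)-d_1(x',z)|+C\e\le C\e .
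\]
Hence $d_2(\hat y,y')\le C\sqrt\e$ by Lemma \ref{lem:locate}, and so $d_2(y,y')\le d_1(x,x')+C\sqrt\e$. By symmetry,
\begin{equation}\label{eq:distortion}
|d_1(x,x')-d_2(y,y')|\le\omega:=C\sqrt\e\qquad\text{for all }(x,y),(x',y')\in S_1 .
\end{equation}

Now we use the usual gluing along a correspondence, see \cite[Theorem 7.3.25]{BBI}. By \eqref{eq:distortion}, the formula
\[
d(x,y)=\omega+\inf_{(x',y')\in S_1}\big(d_1(x,x')+d_2(y',y)\big),\qquad x\in M_1,\ y\in M_2,
\]
extends $d_1$ and $d_2$ to a metric on $M_1\sqcup M_2$. As $S_1$ projects onto both factors, the Hausdorff distance between $M_1$ and $M_2$ is at most $\omega$. If we choose $(p_1,y)\in S_1$, then Lemma \ref{lem:graph} gives $d_2(p_2,y)\le4\e$, so $d(p_1,p_2)\le\omega+4\e$. Thus
\begin{equation}\label{eq:final}
d_{GH}\big((M_1,p_1),(M_2,p_2)\big)\le C\sqrt\e .
\end{equation}

We have assumed $\e\le\e_*$. If $\e>\e_*$, we glue $M_1$ and $M_2$ at their marked points and get $d_{GH}\le D\le D\e_*^{-1/2}\sqrt\e$. So \eqref{eq:final} holds for all $0<\delta\le\exp(-e)$. By the definition of $\e$ in \eqref{eq:param}, it is the estimate \eqref{eq:main}. \qed

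\begin{thebibliography}{99}\small

\bibitem{An} M. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990).

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas, M. Taylor, Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem, Invent. Math. 158 (2004).

\bibitem{BK} M. Belishev, Y. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992).

\bibitem{BBG} P. B\'erard, G. Besson, S. Gallot, Embedding Riemannian manifolds by their heat kernel, Geom. Funct. Anal. 4 (1994).

\bibitem{BKL} R. Bosi, Y. Kurylev, M. Lassas, Reconstruction and stability in Gel'fand's inverse interior spectral problem, Anal. PDE 15 (2022); arXiv:1702.07937. We follow the numbering of the arXiv version.

\bibitem{BKL1} R. Bosi, Y. Kurylev, M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality: the local case, J. Anal. Math. 134 (2018).

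\bibitem{BKL2} R. Bosi, Y. Kurylev, M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality and applications, J. Differential Equations 260 (2016).

\bibitem{BBI} D. Burago, Y. Burago, S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{BILL} D. Burago, S. Ivanov, M. Lassas, J. Lu, Quantitative stability of Gel'fand's inverse boundary problem, arXiv:2012.04435.

\bibitem{FILLN} C. Fefferman, S. Ivanov, M. Lassas, J. Lu, H. Narayanan, Reconstruction and interpolation of manifolds II: Inverse problems with partial data for distances observations and for the heat kernel, arXiv:2111.14528.

\bibitem{FO} S. Filippas, L. Oksanen, On the blowup of quantitative unique continuation estimates for waves and applications to stability estimates, arXiv:2502.13040.

\bibitem{Ga} M. Gaffney, The conservation property of the heat equation on Riemannian manifolds, Comm. Pure Appl. Math. 12 (1959).

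\bibitem{GL} I. Gel'fand, B. Levitan, On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951).

\bibitem{Gr} A. Grigor'yan, Integral maximum principle and its applications, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994).

\bibitem{HH} E. Hebey, M. Herzlich, Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds, Rend. Mat. Appl. 17 (1997).

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen, T. Saksala, Correlation based passive imaging with a white noise source, J. Math. Pures Appl. 116 (2018).

\bibitem{HL} S. Honda, J. Lu, Gel'fand's inverse problem under Ricci curvature bounds, arXiv:2602.14527.

\bibitem{KKL} A. Katsuda, Y. Kurylev, M. Lassas, Stability of boundary distance representation and reconstruction of Riemannian manifolds, Inverse Probl. Imaging 1 (2007).

\bibitem{KrKL} K. Krupchyk, Y. Kurylev, M. Lassas, Inverse spectral problems on a closed manifold, J. Math. Pures Appl. 90 (2008).

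\bibitem{LLY} M. Lassas, J. Lu, T. Yamaguchi, Inverse spectral problems for collapsing manifolds II: Quantitative stability of reconstruction for orbifolds, arXiv:2404.16448.

\bibitem{LL} C. Laurent, M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, J. Eur. Math. Soc. 21 (2019).

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).

\bibitem{Lu} J. Lu, Stability of Gel'fand's inverse interior spectral problem for Schr\"odinger operators, arXiv:2507.15560.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 2nd ed., Springer, 2006.

\bibitem{Ro} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, Comm. Partial Differential Equations 16 (1991).

\bibitem{Su} T. Suzuki, Ultra-hyperbolic approach to some multi-dimensional inverse problems, Proc. Japan Acad. Ser. A 64 (1988).

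\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995).

\end{thebibliography}

\end{document}
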